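\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Comment}{Comment}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
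\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\Fock}{\mathbf{F}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Tilting modules and the Misra-Miwa Fock space]{Tilting modules and the canonical basis on the Misra-Miwa Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ram and Tingley recovered the matrix entries of the Chevalley generators on the Misra-Miwa Fock space from the norms of singular vectors in $\Delta(\lambda)\otimes V$, where $V$ is the standard module of $U_q(\fgl_N)$. We replace $V$ by an arbitrary tilting module. The singular vectors of a given weight then form a lattice, and we find all the elementary divisors of the Shapovalov form on this lattice at a root of unity. They are given by the action on Fock space of the canonical basis of the Hall algebra of the cyclic quiver. This also yields the Jantzen filtration of every skew Specht module. The main tool is a hard Lefschetz theorem for hyperbolic restriction.
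\end{abstract}

\maketitle

\section{Introduction}

The charge zero Fock space $\Fock_v$ has a basis $\{|\lambda\rangle\}$ labelled by partitions. Misra and Miwa \cite{MM} made it a module for $U_v(\asl_\ell)$, in which the generator $F_{\bar i}$ adds a box of color $\bar i$ and multiplies by a power of $v$. Ram and Tingley \cite[Theorem 6.1]{RT} found these powers in the representation theory of $U_q(\fgl_N)$. The exponent in $\langle\mu|F_{\bar i}|\lambda\rangle$ is the order of vanishing, at a primitive $2\ell$th root of unity, of the norm of a normalized singular vector of weight $\mu$ in $\Delta(\lambda)\otimes V$. Varagnolo and Vasserot \cite{VV1} extended the action of the $F_{\bar i}$ to the Hall algebra of the cyclic quiver. That algebra has a canonical basis $\{b_O\}$, whose matrix entries $\langle\mu|b_O|\lambda\rangle$ are Laurent polynomials and in general not monomials.

We prove that the Shapovalov form accounts for all of these Laurent polynomials. Replace $V$ by any polynomial tilting module $T$. The singular vectors of weight $\mu$ in $\Delta(\lambda)\otimes T$ carry a natural lattice. Let $J^\mu_\lambda(T)$ be the sum of $v^m$ as $m$ runs over the valuations of the elementary divisors of the form on this lattice. Theorem \ref{main} states that, for all $\ell\ge2$ and all $N$, $\lambda$, $\mu$ and $T$,
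\[
J^\mu_\lambda(T)=\langle\mu|\,b_T\,|\lambda\rangle ,
\]
where $b_T$ is an explicit integer combination of the $b_O$ determined by the character of $T$. The case $T=V$ is the theorem of Ram and Tingley. A refinement by colors recovers each $\langle\mu|b_O|\lambda\rangle$ separately. For $T=V^{\otimes n}$ we deduce that the Jantzen filtration of a skew Specht module has semisimple layers, with multiplicities given by the $\langle\mu|b_O|\lambda\rangle$. This supplies a link with Khovanov-Lauda-Rouquier (KLR) gradings of the kind asked for in the introduction of \cite{RT}. We treat only $\fgl_N$, and do not prove an analogue for other root systems.

The proof compares two pairs of lattices. The first is the lattice of singular vectors together with its dual. The second comes from the two hyperbolic restrictions of Lusztig's sheaves on the cyclic quiver, and its relative position is governed by the hard Lefschetz theorem. An action of the affine Hecke algebra traps the second pair between the members of the first. The norm formula of \cite{RT} then forces the two pairs to coincide.

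Several earlier results are close to ours. For $\lambda=\emptyset$ we are studying Andersen's filtration \cite{An}, which skew Howe duality turns into the Jantzen filtration of a Weyl module for the $q$-Schur algebra. That case is essentially the theorem of Shan \cite{Sh}, proved for $\ell\geq3$ by another method. Hu and Mathas \cite{HM} express Gram determinants of cyclotomic Specht modules through KLR degrees, and remark that Koszulity identifies the Jantzen and grading filtrations of those modules. Graded skew Specht modules were introduced by Muth \cite{Mu}. Belkale and Fakhruddin \cite{BF} conjecture that filtrations on multiplicity spaces of tensor products describe the weights of KZ motives. On the motivic side they prove a Pieri rule and a formula for the sum of the weights.

Deducing Jantzen filtrations from the hard Lefschetz theorem, by way of the fundamental example of Bernstein and Lunts \cite{BL}, is an established strategy. See Soergel \cite{So}, Ciubotaru \cite{Ci}, and Fujita and Hernandez \cite{FH}, who also credit Grojnowski. Droschl \cite{Dr} shows that degrees in a hyperbolic restriction give the elementary divisors of intertwining operators for $p$-adic $GL_n$. There $q$ is fixed and is not a root of unity. Proposition \ref{HL} is a statement of the same kind, which we prove using a partial Fourier transform. The hyperbolic restriction we use lifts a map from \cite[\S6]{VV1}, and Section \ref{heckeaction} is a deformed version of a calculation from \cite{BK,Ro,MS}.

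Sections \ref{qg} and \ref{fock} fix notation for the quantum group and for Fock space. Section \ref{hyp} proves the hard Lefschetz statement and Section \ref{geom} applies it to the cyclic quiver. The main theorem is stated and proved in Section \ref{final}.

\section{The quantum group and its multiplicity lattices}\label{qg}

\subsection{Lattices}
Fix $\ell\ge2$ and a primitive $2\ell$th root of unity $\zeta$. Put $\cO=\CC[[x]]$, $\KK=\CC((x))$ and $q=\zeta\exp(x/2)$. The valuation $\val$ of $\KK$ extends the valuation of $\mathbb{Q}(q)$ at the cyclotomic polynomial $\phi_{2\ell}$. We write $\doteq$ for equality up to a unit of $\cO$. For $m\in\ZZ$ put
\[
\theta(m)=\begin{cases}1&\text{if $m$ is a positive multiple of $\ell$,}\\0&\text{otherwise,}\end{cases}
\qquad g(m)=\theta(m)-\theta(m-1).
\]
The quantum integer $[m]$ has valuation $\theta(m)$ for $m>0$.

Let $L$ and $L'$ be lattices in a finite dimensional $\KK$-vector space. Choose a basis $z_i$ of $L'$ such that the $x^{m_i}z_i$ form a basis of $L$, and put
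\[
J(L,L')=\sum_i v^{m_i},\qquad [L':L]=\sum_i m_i .
\]
The index satisfies $[L'':L]=[L'':L']+[L':L]$, and it is positive if $L\subsetneq L'$. Suppose that $L'$ is the dual $L^\vee$ of $L$ for a non-degenerate symmetric form. Then the $m_i$ are the valuations of the norms in any orthogonal basis of $L$, and $[L^\vee:L]$ is the valuation of the Gram determinant.

\subsection{Weyl modules}
Let $U$ be the restricted integral form of $U_q(\fgl_N)$, with scalars extended to $\cO$. We follow \cite[\S\S2, 5]{RT} for the generators $X_i,Y_i$, the coproduct, and contravariant forms. For a partition $\lambda$ with at most $N$ parts, $\Delta(\lambda)$ is the Weyl module over $\cO$, with its Shapovalov form normalized by $(v_\lambda,v_\lambda)=1$. The dual lattice is $\nabla(\lambda)\subset\Delta(\lambda)_\KK$. Tensor products carry the product form. The standard module $V$ has an orthogonal basis $v_1,\dots,v_N$ whose norms are units.

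\subsection{The affine Hecke algebra}
Let $H_n$ be the $\cO$-algebra generated by $R_1,\dots,R_{n-1}$ and commuting invertible elements $Z_1,\dots,Z_n$, subject to the braid relations and
\[
(R_r-q)(R_r+q^{-1})=0,\qquad R_rZ_rR_r=Z_{r+1},\qquad R_rZ_s=Z_sR_r\quad(s\ne r,r+1).
\]
It embeds in the skew group algebra $\KK(Z_1,\dots,Z_n)\rtimes S_n$ by
\begin{equation}\label{DL}
q-R_r=\frac{qZ_r-q^{-1}Z_{r+1}}{Z_r-Z_{r+1}}\,(1-s_r).
\end{equation}
For a composition $\bd=(d_1,\dots,d_k)$ of $n$, let $S_\bd$ be the Young subgroup. Write $r\sim s$ if $r<s$ and $r,s$ lie in the same block. The antisymmetrizer is
\begin{equation}\label{anti}
A_\bd:=\sum_{w\in S_\bd}(-q)^{-l(w)}R_w
=\prod_{r\sim s}\frac{Z_r-q^{-2}Z_s}{Z_r-Z_s}\ \sum_{w\in S_\bd}\mathrm{sgn}(w)\,w .
\end{equation}
To see the second equality, note that $A_\bd(q-R_r)=[2]A_\bd$ for $s_r\in S_\bd$, so that $A_\bd s_r=-A_\bd$ by \eqref{DL}. It remains to compare the coefficients of the longest element of $S_\bd$, and these are read off from \eqref{DL}.

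\subsection{Tilting modules}
The $R_r$ act on $V^{\otimes n}$ by self-adjoint $U$-endomorphisms. On two adjacent factors, $R(v_i\otimes v_i)=qv_i\otimes v_i$, and $R(v_i\otimes v_j)=v_j\otimes v_i$ for $i<j$. The tensor product of exterior powers
\[
\Lambda^\bd=\Lambda^{d_1}\otimes\cdots\otimes\Lambda^{d_k}=A_\bd V^{\otimes n}
\]
is a direct summand of $V^{\otimes n}$ as an $\cO$-module. We give it the form $(A_\bd u,A_\bd u')_{\Lambda}=(A_\bd u,u')$. The vectors $v_B=A_{(d)}(v_{j_1}\otimes\cdots\otimes v_{j_d})$, for $B=\{j_1<\dots<j_d\}$, are an orthogonal basis of $\Lambda^d$ with unit norms.

A \emph{polynomial tilting module} of degree $n$ is a direct summand of a direct sum of modules $\Lambda^\bd$ with $|\bd|=n$. Every tilting module becomes polynomial after a twist by a power of the determinant. Tilting modules are self-dual, and two of them with the same character are isomorphic (see \cite{Do,DPS}). Each has a unimodular contravariant form, obtained by symmetrizing a self-duality of each indecomposable summand.

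\subsection{Multiplicity lattices}
In a finite dimensional $U_\KK$-module, the $\mu$-weight space is the direct sum of the space $\Sing_\mu$ of singular vectors and of its intersection with the sum of the images of the $Y_i$. Let $\pi_\mu$ be the projection to $\Sing_\mu$. It commutes with module maps and is orthogonal for every contravariant form. For a tilting module $T$ define
\begin{equation}\label{Mdef}
M^\mu_\lambda(T):=\pi_\mu\big((\Delta(\lambda)\otimes T)_\mu\big)=\pi_\mu(v_\lambda\otimes T_{\mu-\lambda}).
\end{equation}
The second equality holds because $v_\lambda\otimes T$ generates $\Delta(\lambda)\otimes T$ under the divided powers of the $Y_i$. For any unimodular contravariant form on $T$, the dual lattice is
\begin{equation}\label{Mdual}
M^\mu_\lambda(T)^\vee=\Sing_\mu\cap\,(\nabla(\lambda)\otimes T).
\end{equation}
Hence the \emph{Jantzen polynomial}
\[
J^\mu_\lambda(T):=J\big(M^\mu_\lambda(T),M^\mu_\lambda(T)^\vee\big)
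\]
is independent of the form, and is additive in $T$. The lattice $M^\mu_\lambda(V)$ is spanned by the vector $v_\mu$ of \cite[\S6]{RT}.

\section{Fock space and the Hall algebra}\label{fock}

\subsection{Partitions and tableaux}
The box in row $j$ and column $i$ has \emph{content} $i-j$. Its \emph{color} is the class of the content in $I=\ZZ/\ell\ZZ$. Given $\lambda$, put $\alpha_j=\lambda_j-j+1$ for $j\geq1$. If $\mu/\lambda$ is a vertical strip occupying the set of rows $B$, define
\begin{equation}\label{deg}
\deg(\mu/\lambda)=-\sum_{j\notin B,\ k\in B}g(\alpha_j-\alpha_k).
\end{equation}
Only the terms with $j<k$ contribute. For a single box this is the number $N^l_{\bar i}(\mu/\lambda)$ of \cite{RT}.

A \emph{$\bd$-tableau} $\ft$ of shape $\mu/\lambda$ is a chain $\lambda=\lambda^0\subset\dots\subset\lambda^k=\mu$ in which $\lambda^r/\lambda^{r-1}$ is a vertical strip with $d_r$ boxes. Its degree $\deg\ft$ is the sum of the degrees of the strips. Counting the boxes of each strip by content gives the \emph{content type} $\be=(e^1,\dots,e^k)$, which determines $\ft$. Counting them by color gives the \emph{color type} $\ba=(a^1,\dots,a^k)$, with $a^r\in\NN^I$.

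A tableau is \emph{standard} if $\bd=(1^n)$, and then $c_r(\ft)$ is the content of its $r$th box. Let $\ft_0$ be the standard tableau which fills the rows in order, starting from row $1$. In any other standard tableau, some box $r+1$ lies in an earlier row than box $r$. Then $c_{r+1}\ge c_r+2$, and exchanging the two boxes gives a standard tableau. Thus every standard tableau is joined to $\ft_0$ by such exchanges, and
\begin{equation}\label{minimal}
\text{$\ft_0$ is the unique standard tableau which minimizes $\textstyle\sum_r r\,c_r(\ft)$.}
\end{equation}

\subsection{The Hall algebra}
Varieties are taken over $\overline{\mathbb F}_p$ for a large prime $p$. Sheaves are \'etale, with coefficients in $\overline{\mathbb Q}_{p'}\cong\CC$ for a prime $p'\neq p$, and Tate twists are omitted.

Consider the quiver with arrows $i\to i+1$ and vertex set either $I$ or $\ZZ$. Let $W$ be a vector space graded by the vertices, and let $E$ be the space of endomorphisms $\xi$ of $W$ of degree $1$. Let $\ba=(a^1,\dots,a^k)$ be a sequence of dimension vectors with sum $\dim W$. Define $\widetilde E_\ba$ to be the smooth variety of pairs $(\xi,F)$, where $W=F_0\supset\dots\supset F_k=0$ is a graded flag with $\dim F_{r-1}/F_r=a^r$ and $\xi F_{r-1}\subseteq F_r$. The projection $\rho\colon\widetilde E_\ba\to E$ is proper. By the decomposition theorem,
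\begin{equation}\label{decomp}
\cL_\ba:=\rho_*\CC[\dim\widetilde E_\ba]\cong\bigoplus_O C_{\ba,O}\otimes\IC_O ,
\end{equation}
where $O$ runs over the nilpotent orbits in $E$. The graded dimension $m_{\ba,O}(v)$ of $C_{\ba,O}$ is invariant under $v\mapsto v^{-1}$, by Verdier duality.

We use the following facts from \cite{Lu} and \cite[\S3]{VV1}. The Hall algebra has a $\CC[v^{\pm1}]$-basis $\{b_O\}$, the \emph{canonical basis}, whose structure constants lie in $\NN[v^{\pm1}]$ and are invariant under $v\mapsto v^{-1}$. It is generated by the elements $f_a$ attached to the zero orbits, and
\[
f_\ba:=f_{a^k}\cdots f_{a^1}=\sum_O m_{\ba,O}(v)\,b_O .
\]
We also need the element
\begin{equation}\label{flat}
f_\ba^\flat:=\sum_O m_{\ba,O}(1)\,b_O .
\end{equation}
Since the $f_\ba$ span the Hall algebra, each $b_O$ is a $\CC$-linear combination of the $f^\flat_\ba$.

\subsection{Fock space}
Let $\Fock_v$ be the free $\CC[v^{\pm1}]$-module with basis $\{|\lambda\rangle\}$.

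\begin{Theorem}\label{VV} \emph{(see \cite[\S\S6.1, 6.2]{VV1})}
The Hall algebra of the cyclic quiver acts on $\Fock_v$ by
\[
f_a|\lambda\rangle=\sum_\mu v^{\deg(\mu/\lambda)}|\mu\rangle ,
\]
where $\mu/\lambda$ runs over the vertical strips with $a_i$ boxes of color $i$ for each $i$. For a unit vector $a$ this is a Misra-Miwa operator $F_{\bar i}$.
\end{Theorem}

\begin{Comment}
For a strip with $e_c$ boxes of content $c$, the exponent in \cite{VV1} is the sum of $e_c(e_{c'+1}-e_{c'}+n_{c'})$ over $c<c'$ with $c\equiv c' \pmod \ell$. Here $n_{c'}=\#\{j:\alpha_j=c'\}-\#\{j:\alpha_j=c'+1\}$. This sum is $-\deg(\mu/\lambda)$. We have replaced $v$ by $v^{-1}$ in order to agree with \cite{RT}.
\end{Comment}

The Hall algebra of the quiver $\ZZ$ is $U_v^-(\mathfrak{sl}_\infty)$. It also acts on $\Fock_v$: the element $f_e$ adds a vertical strip of content $e$, with coefficient $1$, or gives $0$ if there is no such strip. Each $b_O|\emptyset\rangle$ is zero or a basis vector, and every basis vector arises in this way \cite[\S\S4--6]{VV1}.

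\begin{Lemma}\label{orbit}
Let $\lambda\subseteq\mu$. There is an orbit $O(\mu/\lambda)$ for the quiver $\ZZ$ such that $m_{\be,O(\mu/\lambda)}=1$ if $\be$ is the content type of a tableau of shape $\mu/\lambda$, and $m_{\be,O(\mu/\lambda)}=0$ otherwise.
\end{Lemma}

\begin{proof}
Write $|\lambda\rangle=b_{O'}|\emptyset\rangle$. Positivity of the structure constants shows that $\langle\mu|b_O|\lambda\rangle\in\NN[v^{\pm1}]$ for all $O$. Every $b_O$ occurs in some word in the Chevalley generators. If $\langle\mu|b_O|\lambda\rangle\ne0$ then, by positivity, this word comes from a standard tableau of shape $\mu/\lambda$. The words of all these tableaux differ by commutations, so they equal one element $f_{\be_0}$. Now
\[
1=\langle\mu|f_{\be_0}|\lambda\rangle=\sum_O m_{\be_0,O}(v)\,\langle\mu|b_O|\lambda\rangle ,
\]
so exactly one $O$ has $\langle\mu|b_O|\lambda\rangle\neq0$. For this orbit $m_{\be_0,O}$ is a power of $v$ invariant under $v\mapsto v^{-1}$, so both factors equal $1$. Hence $m_{\be,O}=\langle\mu|f_\be|\lambda\rangle$ for every $\be$.
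\end{proof}

\section{Hyperbolic restriction}\label{hyp}

\subsection{Two multiplicity modules}
In this section $E=E^-\oplus E^0\oplus E^+$ is any representation of $\TT=\mathbb G_m$, decomposed by the sign of the weight. We assume that $p$ divides no non-zero weight. Identify $H^*_\TT(\mathrm{pt})$ with $\CC[x]$, where $x$ has degree $2$.

Fix a simple perverse sheaf $\cP$ on $E^0$. Let $\mult$ be an exact functor from perverse sheaves on $E^0$ to vector spaces such that $\dim\mult\cG$ is the multiplicity of $\cP$ in $\cG$. One can take the dual of $\Hom(\,\cdot\,,\mathcal I)$, for $\mathcal I$ an injective hull of $\cP$ in the ind-category. With $\mathrm{pr}\colon E^0\times B\TT\to E^0$ the projection, put
\[
\MM(\cG)=\bigoplus_m\mult\big(\pH^m\mathrm{pr}_*\cG\big)\qquad\text{for }\cG\in D^b_\TT(E^0).
\]
This is a cohomological functor to graded $\CC[x]$-modules. Let $\mathrm{For}$ forget the equivariance. The Gysin triangle $\mathrm{pr}_*\cG[-2]\xrightarrow{x}\mathrm{pr}_*\cG\to\mathrm{For}\,\cG$ gives injections
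\begin{equation}\label{gysin}
\MM^m(\cG)/x\MM^{m-2}(\cG)\hookrightarrow\mult\big(\pH^m\mathrm{For}\,\cG\big).
\end{equation}

Let $\beta\colon E^-\oplus E^0\to E$ be the inclusion and $\eta\colon E^-\oplus E^0\to E^0$ the projection. For $\cF\in D^b_\TT(E)$, the two hyperbolic restrictions (compare \cite{Br}) give modules
\[
L_!(\cF)=\MM(\eta_*\beta^!\cF),\qquad L_*(\cF)=\MM(\eta_!\beta^*\cF).
\]
For a free graded $\CC[x]$-module $L$ of finite rank, let $\rk_vL$ be the sum of $v^{\deg z}$ over a homogeneous basis. Put $\widehat L=L\otimes_{\CC[x]}\cO=\prod_mL^m$.

\subsection{The hard Lefschetz theorem}

\begin{Proposition}\label{HL}
There is a degree preserving isomorphism $L_!(\cF)[x^{-1}]\cong L_*(\cF)[x^{-1}]$, natural in $\cF$ and compatible with shifts, with the following property. Suppose that $\cF$ is a pure simple perverse sheaf and that $L_!(\cF)$ and $L_*(\cF)$ are free of finite rank. Then $L_!(\cF)$ has a homogeneous basis $z_i$ such that the $x^{-\deg z_i}z_i$ form a basis of $L_*(\cF)$. In particular
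\[
J\big(\widehat L_!(\cF),\widehat L_*(\cF)\big)=\rk_vL_!(\cF).
\]
\end{Proposition}

\begin{proof}
Put $s=\dim E^-$ and $E'=(E^-)^*\oplus E^0\oplus E^+$. All weights of $E'$ are non-negative. Let $i\colon E^0\to E'$ be the inclusion of the fixed space. Regard $E$ and $E'$ as dual vector bundles over $E^0\oplus E^+$. The pairing is $\TT$-invariant, so the Fourier-Deligne transform $\Phi$ is defined on equivariant complexes. It preserves purity and simple perverse sheaves. The $*$-restriction of $\Phi\cF$ to the zero section is the $!$-direct image of $\cF[s]$ to the base, and the $!$-restriction is the $*$-direct image of $\cF[-s]$ (see \cite[\S2]{KL} and \cite[\S1]{La}). Writing $\cG=\Phi\cF$, base change gives
\begin{equation}\label{fourier}
i^!\cG=\eta_*\beta^!\cF[-s],\qquad i^*\cG=\eta_!\beta^*\cF[s].
\end{equation}

Let $K_!=\MM(i^!\cG)$ and $K_*=\MM(i^*\cG)$, and let $\iota\colon K_!\to K_*$ be the natural map. Since $\TT$ contracts $E'$ onto $E^0$, the complex $i^*\cG$ is the direct image of $\cG$ to $E^0$ (see \cite{Br}). So the cone of $i^!\cG\to i^*\cG$ is the direct image of $\cG|_{E'\setminus E^0}$. Let $Q$ be the value of $\MM$ on this cone. The stabilizers on $E'\setminus E^0$ are finite, so $Q$ is finite dimensional and $\iota$ becomes invertible when $x$ does. By \eqref{fourier}, $\iota$ is a map $L_!(\cF)\to L_*(\cF)$ of degree $2s$. The required isomorphism is $x^{-s}\iota$.

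Now let $\cF$ be as in the statement. An element of degree $m$ in $K_!$ has degree $m-s$ in $L_!(\cF)$. So it suffices to find a basis $z_i$ of $K_!$, with degrees $m_i$, such that the $x^{-m_i}\iota(z_i)$ form a basis of $K_*$. By freeness $\iota$ is injective with cokernel $Q$. The graded Smith normal form gives homogeneous bases $z_i$ of $K_!$ and $z'_i$ of $K_*$, with degrees $m_i$ and $-m'_i$, such that
\[
\iota(z_i)=x^{(m_i+m'_i)/2}z'_i .
\]
We must show that $m_i=m'_i$.

If $\cG$ is supported on $E^0$ then $m_i=m_i'=0$ by \eqref{gysin}. Otherwise $i^!\cG$ lies in perverse degrees $\ge1$ and $i^*\cG$ lies in perverse degrees $\le-1$. Then \eqref{gysin} gives $m_i,m'_i\ge1$. So each $i$ contributes a non-zero Jordan block for $x$ on $Q$, running from degree $-m'_i$ to degree $m_i-2$.

Let $f\colon\mathbb P=(E'\setminus E^0)/\TT\to E^0$ be the weighted projective bundle. The equivariant direct image of $\cG|_{E'\setminus E^0}$ to $\mathbb P$ is $\overline\cG[1]$, where $\overline\cG$ is pure and perverse. Indeed, $\mathbb P$ is locally the quotient of a slice by a finite group, and $\overline\cG$ is the invariant part of the direct image of $\cG[-1]$ from the slice. Thus $Q^m=\mult(\pH^{m+1}f_*\overline\cG)$. A non-zero multiple of $x$ is the Chern class of an $f$-ample line bundle. By the relative hard Lefschetz theorem \cite[5.4.10]{BBD}, $x^k\colon Q^{-1-k}\to Q^{-1+k}$ is bijective for all $k\ge0$. Hence every Jordan block is centered at degree $-1$, and $m_i=m_i'$.
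\end{proof}

\section{Lattices from the cyclic quiver}\label{geom}

\subsection{The torus action}
Fix $\lambda\subseteq\mu$ and put $n=|\mu/\lambda|$. Let $W=\bigoplus_{c\in\ZZ}W_c$, where $\dim W_c$ is the number of boxes of $\mu/\lambda$ with content $c$. Reduce the grading modulo $\ell$. Let $E$ be the resulting space of representations of the cyclic quiver, and let $G$ be the group of $I$-graded automorphisms of $W$. The element $(\gamma,t)$ of $G\times\mathbb G_m$ acts on $E$ by $\xi\mapsto t^{-1}\gamma\xi\gamma^{-1}$. The decomposition \eqref{decomp} holds equivariantly for this group.

Let $\TT\subset G\times\mathbb G_m$ consist of the pairs $(\gamma_t,t)$, where $\gamma_t$ is multiplication by $t^c$ on $W_c$. The summand $\Hom(W_c,W_{c'})$ of $E$ has weight $c'-c-1$. So $E^0$ is the space of representations of the quiver $\ZZ$ on $W$. We apply Section \ref{hyp} with $\cP=\IC_{O(\mu/\lambda)}$.

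The components of the fixed locus of $\widetilde E_\ba$ are the varieties $\widetilde E_\be$ for the quiver $\ZZ$, where $\be$ runs over the sequences with sum $\dim W$ which reduce to $\ba$. Let $n_\be^+$ and $n_\be^-$ be the numbers of positive and negative weights in the normal bundle of $\widetilde E_\be$.

\begin{Lemma}\label{kappa}
There is an integer $\kappa$, depending only on $\lambda$ and $\mu$, such that every tableau $\ft$ of shape $\mu/\lambda$ and content type $\be$ satisfies $\deg\ft=\kappa+n^+_\be-n^-_\be$.
\end{Lemma}

\begin{proof}
Let $b,b'$ denote boxes of $\mu/\lambda$, with contents $c,c'$. Write $b\prec b'$ if $b$ lies in an earlier strip of $\ft$ than $b'$. Each pair $b\prec b'$ contributes the weight $c-c'$ to the tangent space of the flag variety, provided that $\ell$ divides it. It contributes $c'-c-1$ to the fiber of $\widetilde E_\ba$ over the flag variety, again provided that $\ell$ divides it. So
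\begin{align*}
n^+_\be-n^-_\be&=\sum_{b\prec b'}\big(\theta(c-c')-\theta(c'-c)+\theta(c'-c-1)-\theta(c-c'+1)\big)\\
&=-\sum_{b\prec b'}\big(g(c-c'+1)+g(c'-c)\big).
\end{align*}
Adding a box of content $c$ to a partition changes one $\alpha_j$ from $c$ to $c+1$. Therefore \eqref{deg} gives, with the $\alpha_j$ those of $\lambda$,
\[
\deg\ft=-\sum_{b'}\sum_{j}g(\alpha_j-c')+\sum_{b\prec b'}\big(g(c-c')-g(c-c'+1)\big)+\sum_{b,b'\text{ in one strip}}g(c-c').
\]
The difference is $\kappa=-\sum_{b'}\sum_jg(\alpha_j-c')+\sum_{b,b'}g(c-c')$, where the last sum is over all ordered pairs.
\end{proof}

\subsection{The relative position of the lattices}
The equivariant Chern classes of the bundles $F_{r-1}/F_r$ act on $\cL_\ba$. For complete flags we identify $\ba$ with a sequence of colors $\bi\in I^n$, and write $y_r=c_1(F_{r-1}/F_r)$.

\begin{Lemma}\label{cells}
The modules $L_!(\cL_\ba)$ and $L_*(\cL_\ba)$ have filtrations, stable under the Chern classes, with one subquotient for each tableau $\ft$ of shape $\mu/\lambda$ and color type $\ba$.
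\begin{enumerate}
\item The subquotient for $\ft$ is free of rank one. It is generated in degree $\deg\ft-\kappa$ for $L_!$, and in degree $\kappa-\deg\ft$ for $L_*$.
\item If $\ft$ is standard then $y_r$ acts on it by $c_r(\ft)x$.
\item If $\ba$ is the color type of $\ft_0$, the subquotient for $\ft_0$ is a submodule of $L_!(\cL_\ba)$ and a quotient of $L_*(\cL_\ba)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set $\rho^{-1}(E^-\oplus E^0)$ consists of the points of $\widetilde E_\ba$ which have a limit as $t\to\infty$. It is the union of the Bia{\l}ynicki-Birula strata $\Omega_\be$. The stratum $\Omega_\be$ is smooth of codimension $n^+_\be$, and is a bundle of affine spaces of dimension $n^-_\be$ over $\widetilde E_\be$. Put
\[
h(\be)=\sum_r(r-1)\sum_c c\,e^r_c .
\]
This is the largest weight occurring in the Pl\"ucker vector, in $\bigotimes_{r\geq1}\det F_r$, of a point of $\Omega_\be$. So the union of the strata with $h\le m$ is closed. The limit map is continuous where $h=m$, so the strata with $h=m$ are open and closed in their union.

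By proper base change, $\eta_*\beta^!\cL_\ba$ is an iterated extension of the complexes $\cL_\be[n^-_\be-n^+_\be]$, with smaller values of $h$ occurring as subobjects. Likewise $\eta_!\beta^*\cL_\ba$ is an iterated extension of the $\cL_\be[n^+_\be-n^-_\be]$, with smaller values of $h$ occurring as quotients. By Lemma \ref{orbit}, $\MM(\cL_\be)$ is $\CC[x]$, generated in degree $0$, if $\be$ is the content type of a tableau. Otherwise it is zero.

The Chern classes act compatibly on all of these triangles. On the piece $\be$ they act through $H^*_\TT(\widetilde E_\be)=H^*(\widetilde E_\be)[x]$, and nilpotent classes act by zero on a free module of rank one. So the total Chern class of $F_{r-1}/F_r$ acts by $\prod_c(1+cx)^{e^r_c}$, which gives (2). These eigenvalues determine $\be$, and the pieces are torsion free. Hence all connecting maps vanish, and we obtain the filtrations. Now (1) follows from Lemma \ref{kappa}, and (3) from \eqref{minimal}.
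\end{proof}

\begin{Proposition}\label{position}
For each $\ba$ with sum $\dim W$,
\[
J\big(\widehat L_!(\cL_\ba),\,x^{-\kappa}\widehat L_*(\cL_\ba)\big)=\langle\mu|f^\flat_\ba|\lambda\rangle
\qquad\text{and}\qquad
\big[x^{-\kappa}\widehat L_*(\cL_\ba):\widehat L_!(\cL_\ba)\big]=\sum_\ft\deg\ft ,
\]
where $\ft$ runs over the tableaux of shape $\mu/\lambda$ and color type $\ba$.
\end{Proposition}

\begin{proof}
Each $\IC_O$ is a shifted summand of some $\cL_\ba$, so $L_!(\IC_O)$ and $L_*(\IC_O)$ are free. Lemma \ref{cells} and Theorem \ref{VV} give
\[
v^\kappa\rk_vL_!(\cL_\ba)=\sum_\ft v^{\deg\ft}=\langle\mu|f_\ba|\lambda\rangle .
\]
The $f_\ba$ span, so by linearity
\begin{equation}\label{rank}
v^\kappa\rk_vL_!(\IC_O)=\langle\mu|b_O|\lambda\rangle .
\end{equation}
Apply Proposition \ref{HL} to each summand in \eqref{decomp}. A shift of a complex changes neither of the two lattices, so $\IC_O$ contributes $m_{\ba,O}(1)\langle\mu|b_O|\lambda\rangle$. This proves the first formula.

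The index is the derivative of $J$ at $v=1$. By symmetry, $m_{\ba,O}(v)-m_{\ba,O}(1)$ is divisible by $(v-1)^2$. So $\langle\mu|f^\flat_\ba|\lambda\rangle$ and $\langle\mu|f_\ba|\lambda\rangle$ have the same derivative there.
\end{proof}

\subsection{The action of the affine Hecke algebra}\label{heckeaction}
For a composition $\bd$ of $n$, let $\cL^\bd$ be the direct sum of the $\cL_\ba$ with $|a^r|=d_r$ for all $r$. Let $\widetilde E^\bd$ be the corresponding disjoint union of varieties. Abbreviate $\cL=\cL^{(1^n)}$ and $\widetilde E=\widetilde E^{(1^n)}$. A \emph{formal morphism} is an element of the product over $m$ of the groups $\Ext^m_{G\times\mathbb G_m}$. Formal morphisms act on the modules $\widehat L_!$ and $\widehat L_*$, compatibly with the isomorphism of Proposition \ref{HL}. Let $\cE$ be the algebra of formal endomorphisms of $\cL$, and let $1_\bi\in\cE$ be the projection to $\cL_\bi$.

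\begin{Proposition}\label{hecke}
There is a homomorphism $H_n\to\cE$ with $Z_r\mapsto\sum_\bi\zeta^{2i_r}\exp(y_r)1_\bi$. For each $\bd$, the image of $A_\bd$ factors as $\sigma\tau$, for formal morphisms $\tau\colon\cL\to\cL^\bd$ and $\sigma\colon\cL^\bd\to\cL$. The morphism $\sigma$ sends $\cL_\ba$ to the sum of the $\cL_\bi$ with $\bi$ refining $\ba$.
\end{Proposition}

\begin{proof}
The algebra $\cE$ acts on the completed equivariant cohomology
\[
\mathrm{Pol}=\widehat H^*_{G\times\mathbb G_m}(\widetilde E)=\bigoplus_\bi\CC[[x,y_1,\dots,y_n]]\,1_\bi .
\]
This action is faithful, by the standard argument (see \cite{CG,VV2}). Namely, before completion $\cE$ is the equivariant Borel-Moore homology of $\widetilde E\times_E\widetilde E$. This variety is stratified by affine space bundles over flag varieties, so its homology is free over $H^*_{G\times\mathbb G_m}(\mathrm{pt})$. After localizing to the finitely many fixed points of a maximal torus, the action becomes that of a full matrix algebra.

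Let $\Gamma$ be the variety of points of $\widetilde E^\bd$ together with a complete graded refinement of the flag. Then $\Gamma\to\widetilde E^\bd$ is a bundle of flag varieties and $\Gamma\to\widetilde E$ is a closed embedding. Pulling back to $\Gamma$ and pushing forward defines $\tau_0\colon\cL\to\cL^\bd$ and $\sigma_0\colon\cL^\bd\to\cL$. On the component $\bi$, the relative tangent bundle of the first map and the normal bundle of the second have Euler classes
\[
\delta=\prod_{r\sim s,\ i_s=i_r}(y_r-y_s),\qquad \epsilon=\prod_{r\sim s,\ i_s=i_r+1}(y_s-y_r-x).
\]
Let $S_n$ act on $\mathrm{Pol}$ by permuting both the $y_r$ and the entries of $\bi$. By the localization formula, $\sigma_0\tau_0$ sends $\psi\in\mathrm{Pol}$ to $\epsilon\sum_{w\in S_\bd}w(\psi/\delta)$.

Define $Z_r$ as in the statement. Since $\zeta^2$ has order $\ell$, there are units $u,u'$ of $\mathrm{Pol}$ with
\[
\prod_{r\sim s}(Z_r-q^{-2}Z_s)=u\epsilon,\qquad u'\prod_{r\sim s}(Z_r-Z_s)=\delta .
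\]
Formula \eqref{DL} defines an action of $H_n$ on the total ring of fractions of $\mathrm{Pol}$. By \eqref{anti}, $A_\bd$ acts on $\mathrm{Pol}$ as $u\sigma_0\tau_0u'$. In particular each $R_r$ acts by an element of $\cE$, because $1-q^{-1}R_r$ is one of the $A_\bd$. Faithfulness gives the homomorphism, and we take $\sigma=u\sigma_0$ and $\tau=\tau_0u'$.
\end{proof}

\section{The canonical basis from $U_q(\fgl_N)$ representation theory}\label{final}

We can now assemble the data for the main theorem. Let $\lambda\subseteq\mu$ be partitions with at most $N$ parts, and put $n=|\mu/\lambda|$. All tableaux have shape $\mu/\lambda$.

\smallskip
$\bullet$ For a composition $\bd$ of $n$, put $M^\bd=M^\mu_\lambda(\Lambda^\bd)$. Iterating the Pieri rule decomposes $M^\bd\otimes\KK$ into orthogonal lines, indexed by the $\bd$-tableaux. Let $S_\ba$ be the sum of the lines of color type $\ba$, and put $M_\ba=M^\bd\cap S_\ba$.

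\smallskip
$\bullet$ Let $T$ be a polynomial tilting module of degree $n$. Expand its character in elementary symmetric polynomials as $\ch T=\sum_\bd t_\bd\ch\Lambda^\bd$. Here $t_\bd\in\ZZ$, and $\bd$ runs over the partitions of $n$ with parts at most $N$. Using \eqref{flat}, define
\[
b_T=\sum_\bd t_\bd\sum_{\ba:\ |a^r|=d_r}f^\flat_\ba .
\]

\begin{Theorem}\label{main}
Let $\ell\ge2$.
\begin{enumerate}
\item The lattice $M^\bd$ is the orthogonal direct sum of the $M_\ba$, and
\[
J(M_\ba,M_\ba^\vee)=\langle\mu|f^\flat_\ba|\lambda\rangle=\sum_Om_{\ba,O}(1)\,\langle\mu|b_O|\lambda\rangle .
\]
\item For every polynomial tilting module $T$ of degree $n$,
\[
J^\mu_\lambda(T)=\langle\mu|b_T|\lambda\rangle .
\]
\end{enumerate}
\end{Theorem}

Since $b_V=\sum_{\bar i}F_{\bar i}$, the case $T=V$ is \cite[Theorem 6.1]{RT}. Since each $b_O$ is a combination of the $f^\flat_\ba$, part (1) determines the action of the whole canonical basis on $\Fock_v$.

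\begin{Example}
The theorem cannot be obtained by iterating the case $T=V$. Take $\ell=2$, $\lambda=(1)$ and $\mu=(2,1)$. Iteration produces two orthogonal singular vectors whose norms have valuations $1$ and $-1$, matching $\langle\mu|F_{\bar1}^2|\lambda\rangle=v+v^{-1}$. But these vectors do not span the lattice. We have $F_{\bar1}^2=(v+v^{-1})F_{\bar1}^{(2)}$, so $J^\mu_\lambda(V\otimes V)=2$ and the lattice is unimodular.
\end{Example}

\begin{Comment}
The tilting hypothesis is needed. Take $\ell=2$, $\lambda=\emptyset$ and $\mu=(1,1)$. The character of the Weyl module $\Delta((2))$ gives $v^{-1}-1$ on the right side of (2), although that module has no singular vector of weight $\mu$.
\end{Comment}

Write $M=M^{(1^n)}$ and $S=M\otimes\KK$. We will see that $M$ is an $H_n$-module. Its reduction $\overline M=M/xM$ is the \emph{skew Specht module} of shape $\mu/\lambda$. The \emph{Jantzen filtration} is defined by letting $\overline M{}^k$ be the image of $M\cap x^kM^\vee$, for $k\in\ZZ$.

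By Ariki's theorem \cite{Ar}, the simple $H_n/xH_n$-modules on which the $Z_r$ have eigenvalues in $\zeta^{2\ZZ}$ are indexed by the orbits $O$ with $m_{\bi,O}\ne0$ for some $\bi\in I^n$. The generalized eigenspace of the simple module $D_O$ for $(\zeta^{2i_1},\dots,\zeta^{2i_n})$ has dimension $m_{\bi,O}(1)$, and these characters are linearly independent.

\begin{Corollary}\label{specht}
The layers of the Jantzen filtration of $\overline M$ are semisimple, and
\[
\sum_k\big[\overline M{}^k/\overline M{}^{k+1}:D_O\big]\,v^k=\langle\mu|b_O|\lambda\rangle .
\]
\end{Corollary}

It remains to prove these statements. We first bound the lattices algebraically, and then compare them with the lattices of Section \ref{geom}.

Let $\ft$ be a $\bd$-tableau whose strips occupy the sets of rows $B_1,\dots,B_k$. Starting from $u^0=v^0=v_\lambda$, define
\[
u^r=u^{r-1}\otimes v_{B_r},\qquad v^r=\pi_{\lambda^r}(v^{r-1}\otimes v_{B_r}),
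\]
and put $u_\ft=u^k$ and $v_\ft=v^k$. The vector $v_\ft$ lies on the line indexed by $\ft$. Write $\fs\ge\ft$ if each partition in the chain $\fs$ dominates the corresponding partition in $\ft$.

\begin{Lemma}\label{triangular}
We have $(u_\ft,v_\ft)=(v_\ft,v_\ft)$, and $(u_\ft,v_\fs)=0$ unless $\fs\ge\ft$.
\end{Lemma}

\begin{proof}
Suppose that $(u^{r-1},v^{r-1})=(v^{r-1},v^{r-1})$. By weights, $u^{r-1}-v^{r-1}$ is orthogonal to $U_\KK v^{r-1}$. Since $v^r\in U_\KK v^{r-1}\otimes\Lambda^{d_r}$, we get $(u^r,v^r)=(v^{r-1}\otimes v_{B_r},v^r)=(v^r,v^r)$. This proves the first claim by induction.

For each $r$, the vector $v_\fs$ lies in $X\otimes\Lambda^{d_{r+1}}\otimes\cdots\otimes\Lambda^{d_k}$, where the highest weight of the submodule $X$ is the $r$th partition of $\fs$. If $(u_\ft,v_\fs)\ne0$ then the weight $\lambda^r$ of $u^r$ is a weight of $X$. This proves the second claim.
\end{proof}

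Ram and Tingley \cite[Lemma 6.4 and proof of Proposition 6.5]{RT} prove that, if $\mu/\lambda$ is one box in row $k$, then $v_\mu=\pi_\mu(v_\lambda\otimes v_k)$ satisfies
\begin{equation}\label{RTnorm}
(v_\mu,v_\mu)\doteq\prod_{j<k}\frac{[\alpha_j-\alpha_k-1]}{[\alpha_j-\alpha_k]} .
\end{equation}
Norms multiply along a chain, so the $v_\ft$ with $\ft$ standard form an orthogonal basis of $S$. The tableau $\ft_0$ dominates all standard tableaux, so Lemma \ref{triangular} gives
\begin{equation}\label{top}
\pi_\mu(u_{\ft_0})=v_{\ft_0}.
\end{equation}

We also use the following result \cite{OR,Ra}. The action of the $R_r$ on $S$ extends to an irreducible action of $H_n\otimes\KK$, with $Z_rv_\ft=q^{2c_r(\ft)}v_\ft$. Any $H_n\otimes\KK$-module on which the $Z_r$ have the same joint eigenvalues, counted with multiplicity, is isomorphic to $S$.

\begin{Lemma}\label{bound}
Every $\bd$-tableau satisfies $\val(v_\ft,v_\ft)=\deg\ft$, and
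\[
[(M^\bd)^\vee:M^\bd]\le\sum_{\ft}\deg\ft ,
\]
where the sum is over all $\bd$-tableaux.
\end{Lemma}

\begin{proof}
For the first claim we may assume that $\ft$ is a single vertical strip, with rows $B$. By \eqref{top}, $v_\ft=A_{(n)}v_{\ft_0}$, and its norm for the form on the exterior power is $(A_{(n)}v_{\ft_0},v_{\ft_0})$.

The contents in the strip are distinct, so the operators $Z_r-Z_s$ are invertible on $S$. By \eqref{DL}, the intertwiner $R_r-(q-q^{-1})Z_{r+1}/(Z_{r+1}-Z_r)$ is a multiple of $s_r$. Expand $A_{(n)}$ in reduced products of intertwiners. The term for $w\ne1$ sends $v_{\ft_0}$ to a different joint eigenspace, and the term for $w=1$ is given by \eqref{anti}. Thus
\[
(A_{(n)}v_{\ft_0},v_{\ft_0})\doteq(v_{\ft_0},v_{\ft_0})\prod_{\substack{j<k\\ j,k\in B}}\frac{[\alpha_j-\alpha_k+1]}{[\alpha_j-\alpha_k]}
\doteq\prod_{\substack{j<k\\ j\notin B,\ k\in B}}\frac{[\alpha_j-\alpha_k-1]}{[\alpha_j-\alpha_k]} .
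\]
The second step uses \eqref{RTnorm}, in which $\alpha_j$ has become $\alpha_j+1$ for the rows $j\in B$ already filled. The valuation of the right side is \eqref{deg}.

By Lemma \ref{triangular}, the vectors $\pi_\mu(u_\ft)\in M^\bd$ are unitriangular combinations of the $v_\ft$. They therefore span a sublattice with Gram determinant $\prod_\ft(v_\ft,v_\ft)$. Passing from a sublattice to $M^\bd$ cannot increase the valuation of the Gram determinant.
\end{proof}

By Lemma \ref{cells}(2) and Proposition \ref{hecke}, the joint eigenvalues of the $Z_r$ on $\widehat L_!(\cL)\otimes\KK$ are the sequences $(q^{2c_r(\ft)})_r$, one for each standard tableau. So this $H_n\otimes\KK$-module is isomorphic to $S$. Let $z$ be a homogeneous generator of the submodule in Lemma \ref{cells}(3). It is a joint eigenvector, so we may choose the isomorphism to send $z$ to $v_{\ft_0}$. Using Proposition \ref{HL}, we now regard both $\widehat L_!(\cL)$ and $\widehat L_*(\cL)$ as $H_n$-stable lattices in $S$.

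\begin{Lemma}\label{sandwich}
We have $M\subseteq\widehat L_!(\cL)$ and $x^{-\kappa}\widehat L_*(\cL)\subseteq M^\vee$.
\end{Lemma}

\begin{proof}
The $R_r$ generate the weight space $(V^{\otimes n})_{\mu-\lambda}$ from its basis tensor with weakly increasing indices. So \eqref{Mdef} and \eqref{top} give $M=\sum_{w\in S_n}\cO R_wv_{\ft_0}$. The first inclusion follows.

Put $m=\deg\ft_0-\kappa$. Let $\chi\colon L_*(\cL)\to\CC[x]z'$ be the quotient map from Lemma \ref{cells}(3), where $z'$ has degree $-m$. It commutes with the $y_r$, so over $\KK$ it kills $v_\ft$ for $\ft\ne\ft_0$, and it does not kill $v_{\ft_0}$. Since $z$ has degree $m$, we get $\chi(v_{\ft_0})\in\CC^\times x^mz'$. Hence the coefficient of $v_{\ft_0}$ in any element of $x^{-\kappa}\widehat L_*(\cL)$ lies in $x^{-\deg\ft_0}\cO$. By Lemma \ref{bound}, every element of this lattice pairs with $v_{\ft_0}$ into $\cO$. The lattice is stable under the self-adjoint operators $R_r$, so it pairs with all of $M$ into $\cO$.
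\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\bd$. Since $\Lambda^\bd=A_\bd V^{\otimes n}$ is an $\cO$-module summand of $V^{\otimes n}$, equations \eqref{Mdef} and \eqref{Mdual} give
\[
M^\bd=A_\bd M,\qquad (M^\bd)^\vee=A_\bd S\cap M^\vee .
\]
Factor $A_\bd=\sigma\tau$ as in Proposition \ref{hecke}. The image of $\sigma\colon\widehat L_!(\cL^\bd)\otimes\KK\to S$ contains $A_\bd S$. By Lemma \ref{cells} and the Pieri rule, both its source and $A_\bd S$ have dimension equal to the number of $\bd$-tableaux. So $\sigma$ is an isomorphism onto $A_\bd S$. The last statement of Proposition \ref{hecke} shows that it takes the summand for $\cL_\ba$ to $S_\ba$.

Put $L=\sigma\widehat L_!(\cL^\bd)$ and $L'=x^{-\kappa}\sigma\widehat L_*(\cL^\bd)$. By Lemma \ref{sandwich},
\[
M^\bd\subseteq\sigma\tau\widehat L_!(\cL)\subseteq L,\qquad
L'\subseteq A_\bd S\cap x^{-\kappa}\widehat L_*(\cL)\subseteq(M^\bd)^\vee .
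\]
Now consider
\[
[(M^\bd)^\vee:M^\bd]=[(M^\bd)^\vee:L']+[L':L]+[L:M^\bd].
\]
The left side is at most $\sum_\ft\deg\ft$ by Lemma \ref{bound}. The middle term on the right equals $\sum_\ft\deg\ft$ by Proposition \ref{position}. The other two terms are non-negative, so they vanish. Thus $M^\bd=L$ and $(M^\bd)^\vee=L'$. Both lattices are direct sums over $\ba$, and (1) follows from Proposition \ref{position}.

For (2), comparing characters gives an isomorphism of tilting modules
\[
T\oplus\bigoplus_{t_\bd<0}(\Lambda^\bd)^{\oplus(-t_\bd)}\cong\bigoplus_{t_\bd>0}(\Lambda^\bd)^{\oplus t_\bd}.
\]
By additivity, $J^\mu_\lambda(T)=\sum_\bd t_\bd J^\mu_\lambda(\Lambda^\bd)$. This equals $\langle\mu|b_T|\lambda\rangle$ by (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{specht}]
Take $\bd=(1^n)$ above, so that $M=\widehat L_!(\cL)$ and $M^\vee=x^{-\kappa}\widehat L_*(\cL)$. Put $C_O=\bigoplus_\bi C_{\bi,O}$. By \eqref{decomp} and Proposition \ref{HL},
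\[
\overline M{}^k=\bigoplus_OC_O\otimes\big(L_!(\IC_O)/xL_!(\IC_O)\big)^{\ge k-\kappa}.
\]
The algebra $\cE$ is the product of the spaces $\Hom(C_O,C_{O'})\otimes\Ext^m(\IC_O,\IC_{O'})$ with $m\ge0$. The part with $m=0$ is $\bigoplus_O\mathrm{End}(C_O)$, and the part with $m>0$ maps $\overline M{}^k$ into $\overline M{}^{k+1}$. So each layer is a direct sum of the modules $C_O$, with multiplicities given by \eqref{rank}. The $y_r$ act nilpotently on the graded space $C_O$, so $C_{\bi,O}$ is the generalized eigenspace of the $Z_r$ for $\bi$. Hence a non-zero $C_O$ has the character of $D_O$, and is isomorphic to it.
\end{proof}

\begin{Comment}
Modulo $x$, the algebra $\cE$ is the completed KLR algebra of the cyclic quiver \cite{VV2}. The last proof shows that, after passing to the Morita equivalent non-negatively graded algebra, the Jantzen filtration of a skew Specht module is its filtration by degree.
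\end{Comment}

\begin{thebibliography}{BBD}

\bibitem[An]{An} H. H. Andersen, \emph{Filtrations and tilting modules}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[Ar]{Ar} S. Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BF]{BF} P. Belkale and N. Fakhruddin, \emph{Weights of KZ motives and quantum groups}, arXiv:2610.26774.

\bibitem[BL]{BL} J. Bernstein and V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras}, Invent. Math. 178 (2009).

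\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Ci]{Ci} D. Ciubotaru, \emph{Jantzen filtrations for graded affine Hecke algebras}, arXiv:2609.03651.

\bibitem[Do]{Do} S. Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.

\bibitem[Dr]{Dr} J. Droschl, \emph{Generalized Jantzen filtration, hyperbolic restriction, and characteristic cycles}, arXiv:2608.29312.

\bibitem[DPS]{DPS} J. Du, B. Parshall and L. Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. 195 (1998).

\bibitem[FH]{FH} R. Fujita and D. Hernandez, \emph{Monoidal Jantzen filtrations}, arXiv:2402.13544.

\bibitem[HM]{HM} J. Hu and A. Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type $A$}, arXiv:1304.0906.

\bibitem[KL]{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

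\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[MS]{MS} V. Miemietz and C. Stroppel, \emph{Affine quiver Schur algebras and $p$-adic $GL_n$}, Selecta Math. 25 (2019).

\bibitem[MM]{MM} K. Misra and T. Miwa, \emph{Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys. 134 (1990).

\bibitem[Mu]{Mu} R. Muth, \emph{Graded skew Specht modules and cuspidal modules for Khovanov-Lauda-Rouquier algebras of affine type A}, arXiv:1412.7514.

\bibitem[OR]{OR} R. Orellana and A. Ram, \emph{Affine braids, Markov traces and the category $\mathcal O$}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

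\bibitem[Ra]{Ra} A. Ram, \emph{Skew shape representations are irreducible}, Contemp. Math. 325 (2003).

\bibitem[RT]{RT} A. Ram and P. Tingley, \emph{Universal Verma modules and the Misra-Miwa Fock space}, arXiv preprint, February 2010.

\bibitem[Ro]{Ro} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem[Sh]{Sh} P. Shan, \emph{Graded decomposition matrices of $v$-Schur algebras via Jantzen filtration}, arXiv:1006.1545.

\bibitem[So]{So} W. Soergel, \emph{Andersen filtration and hard Lefschetz}, Geom. Funct. Anal. 17 (2008).

\bibitem[VV1]{VV1} M. Varagnolo and E. Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. 100 (1999), arXiv:math/9803023.

\bibitem[VV2]{VV2} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).

\end{thebibliography}

\end{document}
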